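\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\br}[1]{\langle #1\rangle}

\title{A Short Proof of Sills's Identities\\ of the Rogers--Ramanujan--Bailey Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sills evaluated nineteen cases of his standard multiparameter Bailey pair by means of six
transformations of very-well-poised series, and deduced forty-five double sum identities.
We obtain all nineteen evaluations, for general $a$, by applying one elementary expansion
twice and, in six cases, inverting $a$ and $q$. The expansion is proved by a short
induction. The only result assumed is Jacobi's triple product identity.
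\end{abstract}

\section{Introduction}
\subsection{Overview}
For $0<|q|<1$ put $(x;q)_\infty=\prod_{j\ge0}(1-xq^j)$ and
$(x;q)_n=(x;q)_\infty/(xq^n;q)_\infty$, so that $1/(q;q)_n=0$ for $n<0$. Several
arguments denote a product, and $(x)_n$ means $(x;q)_n$. With
$J(A,M)=(q^A,q^{M-A},q^M;q^M)_\infty$, the Rogers--Ramanujan identities \cite{Rog} read
\[
\sum_{n\ge0}\frac{q^{n^2}}{(q)_n}=\frac{J(2,5)}{(q)_\infty},\qquad
\sum_{n\ge0}\frac{q^{n^2+n}}{(q)_n}=\frac{J(1,5)}{(q)_\infty}.
\]
Bailey \cite{Bai} isolated the mechanism behind such identities, and Andrews \cite{And}
showed that it can be iterated. Sills \cite{Sil} placed Bailey's examples in one family,
the standard multiparameter Bailey pair (SMPBP). He evaluated nineteen of its members
and derived forty-five identities from them, among which are
\begin{align*}
\sum_{n,r\ge0}\frac{q^{2n^2+4nr+3r^2}}{(-q)_{n+r}(-q)_{n+2r}(q)_n(q)_r}
 &=\frac{J(4,9)}{(q^2;q^2)_\infty},\\
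\sum_{n,r\ge0}\frac{q^{n^2+4nr+3r^2}(-q;-q)_{2n+2r}}
 {(q^2;q^2)_{2n+2r}(q^2;q^2)_n(q^2;q^2)_r}
 &=\frac{(-q;q^2)_\infty J(6,14)}{(q^2;q^2)_\infty},\\
\sum_{n,r\ge0}\frac{q^{n^2+2r^2}}{(q;q^2)_n(q^2;q^2)_r(q^2;q^4)_r(q)_{n-2r}}
 &=\frac{J(28,60)}{(q)_\infty}.
\end{align*}
His proof rests on six quoted transformations: Watson's ${}_8\phi_7$ formula, two
${}_{10}\phi_9$ and two ${}_{12}\phi_{11}$ formulas of Verma and Jain \cite{VJ}, and a
quadratic ${}_8\phi_7$ formula \cite[(3.4.7)]{GR}. One of the nineteen cases is written
out in \cite{Sil}. Here we prove all of them from Lemma~\ref{key} below, whose proof uses only
\begin{equation}\label{triv}
(1-tA)(1-tB)=t(1-A)(1-B)+(1-t)(1-tAB).
\end{equation}

Several ingredients are known. Lemma~\ref{key} is the $q$-Pfaff--Saalsch\"utz sum, which
underlies Bailey's lemma, arranged so that its symmetry in three parameters is visible.
Inductive proofs of such sums are standard; see Guo and Zeng \cite{GZ}. The closest
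earlier work is that of Bressoud, Ismail and Stanton \cite{BIS}, who change the base of a
Bailey pair by putting roots of unity into this sum, and of Berkovich and Warnaar
\cite{BW}. The five cases of Lemma~\ref{five} are essentially \cite[(S1), Theorem 2.2 with
$B\to\infty$, Theorem 2.3]{BIS} and \cite[Lemmas 2.1, 2.6]{BW}. The unit Bailey pair,
its iteration, and the inversion $q\to1/q$ are taken from Andrews \cite{And}.
Our contribution is to show that one expansion accounts for the whole of Sills's list.
This includes the ten pairs that are not given by composing two cases of Lemma~\ref{five}.

The expansion is proved in \S\ref{back} and adapted to the SMPBP in \S\ref{smpbp}. The
nineteen pairs are the subject of \S\ref{cons}, and the identities follow in \S\ref{list}.
A label such as S(3.8) refers to an equation in the arXiv version of \cite{Sil}.

\subsection{Background}\label{back}
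Until \S\ref{list}, $a$ is generic, so that no denominator vanishes. Put
\[
w_r=a^rq^{r^2},\qquad K_{n,r}=K_{n,r}(a,q)=\frac1{(q)_{n-r}(aq)_{n+r}}.
\]
Sequences $\alpha,\beta$ form a \emph{Bailey pair} relative to $(a,q)$ if
$\beta_n=\sum_{r=0}^nK_{n,r}\alpha_r$ for all $n\ge0$. We abbreviate
\[
\br{x_1,\dots,x_m}=(qx_1,\dots,qx_m;q)_\infty,\qquad H_r(x)=\br{xq^{-r},axq^r}.
\]
Then $\br{tq^m}=\br t/(tq)_m$ and $\br{t/q}=(1-t)\br t$. Also $H_r(0)=1$ and
$H_r(q^n)=\br{1,a}K_{n,r}$.

\begin{lem}\label{key}
If $r\ge0$ and one of $x,y,z$ is an integer power of $q$, then
\begin{equation}\label{exp}
w_rH_r(x)H_r(y)H_r(z)=\sum_{j\ge0}C_j(x,y,z)\,K_{j,r},
\end{equation}
where
\[
C_j(x,y,z)=w_j\,\frac{\br{a,axy,axz,ayz,xq^{-j},yq^{-j},zq^{-j}}}{\br{axyzq^{-j}}}.
\]
\end{lem}

\begin{proof}
By symmetry let $x=q^N$. Only $r\le j\le N$ contribute. Both sides vanish if $N<r$, and
both equal $w_r\br{1,aq^{2r}}H_r(y)H_r(z)$ if $N=r$.

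Let $N>r$. Replacing $x$ by $x/q$ multiplies the left side by
$L=(1-xq^{-r})(1-axq^r)\ne0$. By induction it suffices to show that it does the same to
the right side. Taking $(t,A,B)=(xq^{-j},q^{j-r},aq^{j+r})$ in \eqref{triv} gives
\[
LK_{j,r}=xq^{-j}K_{j-1,r}+(1-xq^{-j})(1-axq^j)K_{j,r}.
\]
So in $L\sum_jC_jK_{j,r}$ the coefficient of $K_{j,r}$ is
$xq^{-j-1}C_{j+1}+(1-xq^{-j})(1-axq^j)C_j$, which equals
\[
\frac{(1-xq^{-j})\,C_j}{1-axyzq^{-j}}
\Bigl\{axq^j(1-yq^{-j})(1-zq^{-j})+(1-axq^j)(1-axyzq^{-j})\Bigr\}.
\]
By \eqref{triv} again, the braces equal $(1-axy)(1-axz)$. The coefficient is therefore
$C_j(x/q,y,z)$.
\end{proof}

\begin{lem}[The unit Bailey pair]\label{unit}
Let $u_r=u_r(a,q)=(-1)^rq^{\binom r2}\dfrac{(1-aq^{2r})(a)_r}{(1-a)(q)_r}$. Then
$\sum_ru_rK_{j,r}=\delta_{j,0}$.
\end{lem}

\begin{proof}
The case $j=0$ is clear. For $j\ge1$, \eqref{triv} with $(t,A,B)=(q^r,aq^r,q^{j-r})$ gives
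\[
(1-q^j)u_rK_{j,r}=g_r-g_{r+1},\qquad
g_r=\frac{(-1)^rq^{\binom r2}(a)_r}{(1-a)(q)_{r-1}(q)_{j-r}(aq)_{j+r-1}},
\]
and $g_0=g_{j+1}=0$.
\end{proof}

If we multiply \eqref{exp} by $u_r$ and sum over $r$, only $C_0$ survives. For $x=q^j$ this says
\begin{equation}\label{closed}
\sum_ru_rw_rK_{j,r}H_r(y)H_r(z)=\br{y,z,ayq^j,azq^j}\,\frac{(ayzq)_j}{(q)_j}.
\end{equation}

\section{The Standard Multiparameter Bailey Pair}\label{smpbp}
Let $d,e,k$ be positive integers. The SMPBP is the Bailey pair relative to $(a^e,q^e)$ with
$\alpha_{dr}=u_r(a,q^d)(a^rq^{dr^2})^{k-d}$, and $\alpha_n=0$ if $d\nmid n$. (Sills allows a
further parameter $b$, but lets $b\to0$ in all nineteen pairs and all forty-five identities.)
We write $B_n^{(d,e,k)}(a,q)$ for his $\beta_n^{(d,e,k)}(a^e,0,q^e)$. Thus
\begin{equation}\label{def}
B_n^{(d,e,k)}(a,q)=\sum_{r\ge0}u_r(a,q^d)\,(a^rq^{dr^2})^{k-d}\,K_{n,dr}(a^e,q^e).
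\end{equation}
When $de\le3$, the kernel in \eqref{def} is a product of at most three factors $H_r$, and
Lemma~\ref{key} expands it.

\begin{lem}\label{five}
For $de\le3$,
\begin{equation}\label{base}
a^rq^{dr^2}K_{n,dr}(a^e,q^e)=\sum_{0\le j\le n/d}a^jq^{dj^2}\,c^{d,e}_{n,j}(a,q)\,K_{j,r}(a,q^d),
\end{equation}
where $c^{d,e}_{n,j}(a,q)=\gamma/(q^e;q^e)_{n-dj}$ and $\gamma$ is given by the last column below.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
(d,e)&(x,y,z)&\gamma\\\hline
(1,1)&(q^n,0,0)&1\\
(1,2)&(q^n,-q^n,0)&1/(-aq)_{2n}\\
(1,3)&(q^n,\omega q^n,\omega^2q^n)&(aq)_{3n-j}/(a^3q^3;q^3)_{2n}\\
(2,1)&(q^n,q^{n-1},0)&1/(aq;q^2)_n\\
(3,1)&(q^n,q^{n-1},q^{n-2})&(a;q^3)_{n-j}/(a)_{2n}
\end{array}
\]
\end{lem}

\begin{proof}
Use Lemma~\ref{key} in base $q^d$, with $(x,y,z)$ from the table and $\omega=\exp(2\pi i/3)$.
One of $x,y,z$ is an integer power of $q^d$, and in this base
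$\br{tx,ty,tz}=(t^eq^{en+e};q^e)_\infty$. Apply this with $t=q^{-dr}$, $aq^{dr}$ and
$q^{-dj}$, and divide \eqref{exp} by $(q^e,a^eq^e;q^e)_\infty$. We get \eqref{base} with
\[
\gamma=\frac{\br{a,axy,axz,ayz}}{(a^eq^e;q^e)_\infty\,\br{axyzq^{-dj}}}.
\]
This is $1$ in the first row. In the other rows it is
\[
\frac{(aq,-aq^{2n+1})_\infty}{(a^2q^2;q^2)_\infty},\quad
\frac{(aq)_\infty(a^3q^{6n+3};q^3)_\infty}{(a^3q^3;q^3)_\infty(aq^{3n-j+1})_\infty},\quad
\frac{(aq^2,aq^{2n+1};q^2)_\infty}{(aq)_\infty},\quad
\frac{(aq^3;q^3)_\infty(aq^{2n})_\infty}{(aq)_\infty(aq^{3n-3j};q^3)_\infty},
\]
and these cancel to the stated values.
\end{proof}

\section{Evaluations of the SMPBP}\label{cons}
\subsection{The classical pairs}
Multiplying \eqref{base} by $u_r(a,q^d)$ and using Lemma~\ref{unit}, we find
\begin{equation}\label{seed}
B_n^{(d,e,d+1)}(a,q)=c^{d,e}_{n,0}(a,q)\qquad(de\le3).
\end{equation}
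These five products are the pairs behind the classical identities with moduli $5$, $7$,
$9$, $14$ and $27$; see \cite[\S3.1]{Sil}.

\subsection{The nineteen pairs}
Write $T_m=m(m+1)/2$ and $i=\sqrt{-1}$. The next theorem is S(3.8)--S(3.26).

\begin{thm}[Sills]\label{main}
For each row of Table~\ref{tab}, $B_n^{(d,e,k)}(a,q)=\sum_{j=0}^nWF$. The following six
cases have the same form, with the $F$ of the row indicated and with $W'$ in place of $W$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l}
(d,e,k')&\text{row}&W'\\\hline
(1,4,1)&(1,4,4)&(-1)^nq^{2n^2-4nj+3j^2}\\
(1,6,3)&(1,6,4)&(-1)^ja^{2j}q^{3j^2}\\
(2,2,2)&(2,2,5)&(-1)^{n+j}q^{n^2-2nj+j(3j-1)/2}\\
(1,3,1)&(1,3,3)&(-1)^{n+j}a^{-n}q^{T_j-T_n-nj}\\
(1,4,2)&(1,4,3)&i^{n-j}q^{(n-j)^2}\\
(2,2,3)&(2,2,4)&a^{n-j}q^{2n(n-j)}
\end{array}
\]
\end{thm}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|c|l|c}
(d,e,k)&W&F&\text{in Step 1}\\\hline
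(1,2,4)&a^{2j}q^{2j^2}&\dfrac1{(q^2;q^2)_{n-j}(-aq)_{2j}(q^2;q^2)_j}&(1,2),(1,1)\\
(1,3,5)&a^{3j}q^{3j^2}&\dfrac{(aq)_{3j}}{(q^3;q^3)_{n-j}(a^3q^3;q^3)_{2j}(q^3;q^3)_j}&(1,3),(1,1)\\
(1,4,4)&a^{2j}q^{2j^2}&\dfrac1{(-a^2q^2;q^2)_{2n}(q^4;q^4)_{n-j}(-aq)_{2j}(q^2;q^2)_j}&(1,2),(1,2)\\
(1,6,4)&a^{2j}q^{2j^2}&\dfrac{(a^2q^2;q^2)_{3n-j}}{(a^6q^6;q^6)_{2n}(q^6;q^6)_{n-j}(-aq)_{2j}(q^2;q^2)_j}&(1,2),(1,3)\\
(2,1,5)&a^jq^{j^2}&\dfrac1{(q)_{n-j}(aq;q^2)_j(q)_j}&(2,1),(1,1)\\
(2,2,5)&a^jq^{j^2}&\dfrac1{(-aq)_{2n}(q^2;q^2)_{n-j}(aq;q^2)_j(q)_j}&(2,1),(1,2)\\
(3,2,7)&a^jq^{j^2}&\dfrac{(a;q^3)_j}{(-aq)_{2n}(q^2;q^2)_{n-j}(a)_{2j}(q)_j}&(3,1),(1,2)\\
(3,3,7)&a^jq^{j^2}&\dfrac{(aq)_{3n-j}(a;q^3)_j}{(a^3q^3;q^3)_{2n}(q^3;q^3)_{n-j}(a)_{2j}(q)_j}&(3,1),(1,3)\\
(4,1,7)&a^jq^{2j^2}&\dfrac1{(aq;q^2)_n(q)_{n-2j}(aq^2;q^4)_j(q^2;q^2)_j}&(2,1),(2,1)\\[4pt]\hline
(1,2,3)&a^jq^{j^2}&\dfrac1{(-q)_n(q)_j(q)_{n-j}(-aq)_{n+j}}&\\
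(1,3,3)&a^jq^{j^2}&\dfrac{(q)_n(aq)_{2n+j}(aq)_{n+j}}{(q^3;q^3)_n(aq)_{2n}(q)_j(q)_{n-j}(a^3q^3;q^3)_{n+j}}&\\
(1,4,3)&a^jq^{j^2}&\dfrac{(q,iq)_n(iaq)_{2n+j}}{(q^4;q^4)_n(iaq)_{2n}^2(q)_j(q,iq)_{n-j}(-aq,-iaq)_{n+j}}&\\
(2,2,4)&a^jq^{2j^2}&\dfrac{(aq^2;q^2)_n}{(a^2q^2;q^2)_{2n}(q^2;q^2)_j(q^2;q^2)_{n-j}}&
\end{array}
\]
\caption{The summands in Theorem~\ref{main}.}\label{tab}
\end{table}

\begin{proof}
In each of Steps 1--3 we expand part of the summand of \eqref{def} by Lemma~\ref{key}.
We then evaluate the sum over $r$ by \eqref{seed} or \eqref{closed}, both of which came from
the same lemma. All sums are finite.

\medskip\noindent\emph{Step 1: the first nine rows.}
Let $de\le3$ and $DE\le3$. Write \eqref{base} for $(D,E)$, with $(a,q,r)$ replaced by
$(a^e,q^e,dr)$:
\[
(a^rq^{dDr^2})^{de}K_{n,dDr}(a^{eE},q^{eE})
=\sum_ja^{ej}q^{eDj^2}c^{D,E}_{n,j}(a^e,q^e)\,K_{j,dr}(a^e,q^{eD}).
\]
Multiply by $u_r(a,q^{dD})a^rq^{dDr^2}$ and sum over $r$. On the right the sum over $r$ is
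$B_j^{(d,e,d+1)}(a,q^D)$, so by \eqref{seed}
\begin{equation}\label{comp}
B_n^{(dD,\,eE,\,dD+de+1)}(a,q)
=\sum_{0\le j\le n/D}a^{ej}q^{eDj^2}\,c^{D,E}_{n,j}(a^e,q^e)\,c^{d,e}_{j,0}(a,q^D).
\end{equation}
The first nine rows are \eqref{comp}, factor for factor, with $(d,e),(D,E)$ as in the last
column of Table~\ref{tab}.

\medskip\noindent\emph{Step 2: the rows $(1,e,3)$.}
For $e=2,3,4$ let $(\lambda,\mu,\nu)$ be $(0,-1,0)$, $(0,\omega,\omega^2)$, $(i,-1,-i)$
respectively. Then $(t,\lambda t,\mu t,\nu t)_m=(t^e;q^e)_m$, and hence
\[
H_r(q^n)H_r(\lambda q^n)H_r(\mu q^n)H_r(\nu q^n)
=\br{1,\lambda,\mu,\nu,a,a\lambda,a\mu,a\nu}\,K_{n,r}(a^e,q^e).
\]
Take $(x,y,z)=(q^n,\lambda q^n,0)$ in \eqref{exp}, multiply by
$u_rw_rH_r(\mu q^n)H_r(\nu q^n)$, and sum over $r$ by \eqref{closed}. This gives
\begin{align*}
B_n^{(1,e,3)}
&=\sum_{j=0}^nw_j\,
\frac{\br{q^{n-j},\lambda q^{n-j},\mu q^n,\nu q^n,a,a\lambda q^{2n},a\mu q^{n+j},a\nu q^{n+j}}}
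{\br{1,\lambda,\mu,\nu,a,a\lambda,a\mu,a\nu}}\,\frac{(a\mu\nu q^{2n+1})_j}{(q)_j}\\
&=\sum_{j=0}^n\frac{w_j\,(a\mu\nu q)_{2n+j}}
{(q,\lambda q)_{n-j}(\mu q,\nu q)_n(a\lambda q,a\mu\nu q)_{2n}(a\mu q,a\nu q)_{n+j}(q)_j}.
\end{align*}
These are the three rows, once $(\omega t,\omega^2t)_m$ is written as $(t^3;q^3)_m/(t)_m$ and
$(-q,-iq)_n$ as $(q^4;q^4)_n/(q,iq)_n$.

\medskip\noindent\emph{Step 3: the row $(2,2,4)$.}
Here we let the parameters depend on $r$. With $(x,y,z)=(q^{n-r},aq^{n+r},0)$, \eqref{exp} reads
\[
w_r\br{q^{n-2r},aq^n,aq^n,a^2q^{n+2r}}=\br{a,a^2q^{2n}}\sum_{j=0}^nw_jH_r(q^{n-j})K_{j,r},
\]
that is,
\[
w_rK_{n,2r}(a^2,q)=\frac{(aq)_n^2}{(a^2q)_{2n}}\sum_{j=0}^nw_jK_{j,r}K_{n-j,r}.
\]
Multiply by $u_rw_r$ and sum over $r$. By \eqref{closed} with $(y,z)=(q^{n-j},0)$,
\[
\sum_ru_rw_rK_{j,r}K_{n-j,r}=\frac1{(q)_j(q)_{n-j}(aq)_n}.
\]
Replacing $q$ by $q^2$ now gives the row.

\medskip\noindent\emph{Step 4: the other six cases.}
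The formulas proved so far are identities of rational functions, so we may apply the
automorphism $(a,q,i)\mapsto(1/a,1/q,1/i)$. It divides each factorial $(x;p)_m$ by
$(-x)^mp^{\binom m2}$. Hence it sends $u_r$ to $u_r/w_r$ and $K_{n,r}$ to
$a^nq^{n(n+1)}w_rK_{n,r}$, and \eqref{def} yields
\[
B_n^{(d,e,k)}(1/a,1/q)=a^{en}q^{en(n+1)}B_n^{(d,e,k')}(a,q),\qquad k'=de+2d-1-k.
\]
It also sends $W$ to $1/W$, and $F$ to $PF$ for a monomial $P$. Therefore
$B_n^{(d,e,k')}=\sum_jW'F$ with $W'=P/(a^{en}q^{en(n+1)}W)$. Reading $P$ off from
Table~\ref{tab}, we have
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l}
\text{row}&P\\\hline
(1,4,4)&(-1)^na^{4n+2j}q^{2T_{2n}+4T_{n-j}+T_{2j}+2T_j}\\
(1,6,4)&(-1)^ja^{6n+4j}q^{6T_{2n}+6T_{n-j}+T_{2j}+2T_j-2T_{3n-j}}\\
(2,2,5)&(-1)^{n+j}a^{2n+j}q^{T_{2n}+2T_{n-j}+j^2+T_j}\\
(1,3,3)&(-1)^{n+j}a^{2n+j}q^{2T_n+T_{2n}+T_j+T_{n-j}+2T_{n+j}-T_{2n+j}}\\
(1,4,3)&i^{n-j}a^{4n+j}q^{2T_n+2T_{2n}+T_j+2T_{n-j}+2T_{n+j}-T_{2n+j}}\\
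(2,2,4)&a^{3n}q^{2T_{2n}+2T_j+2T_{n-j}-2T_n}
\end{array}
\]
and division gives the stated values of $W'$.
\end{proof}

\begin{rem}
Sills writes the case $(2,2,3)$ with $j$ and $n-j$ interchanged. Theorem~\ref{main} also corrects
two misprints. In S(3.11) the numerator $(aq;q)_n$ should be $(q;q)_n$, and in S(3.25) the
power $q^{3n^2+r}$ should be $q^{r^2}$. Both printed forms fail at $a=0$, where \eqref{def}
equals $1/(q^3;q^3)_n$.
\end{rem}

\section{The list of identities}\label{list}
The passage from pairs to identities is the usual one \cite{Bai,Sil}, and we include it for
completeness. Values at $a=1$ are understood as limits.

\begin{thm}\label{ids}
Let $k\ge d$, $B_n=B_n^{(d,e,k)}$, $M=d(2k-2d+2de+1)$ and $M'=M-d^2e$. Then
\begin{align}
\sum_{n\ge0}q^{en^2}B_n(1,q)&=\frac{J(\frac{M-d}2,M)}{(q^e;q^e)_\infty},\tag{I}\\
\frac{1-q^d}{(q^e;q^e)_d}\sum_{n\ge0}q^{en(n+d)}B_n(q^d,q)&=\frac{J(d,M)}{(q^e;q^e)_\infty},\tag{II}\\
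\sum_{n\ge0}q^{en^2/2}(-q^{e/2};q^e)_nB_n(1,q)
&=\frac{(-q^{e/2};q^e)_\infty}{(q^e;q^e)_\infty}\,J(\tfrac{M'-d}2,M'),\tag{III}\\
\sum_{n\ge0}q^{n(n+1)/2}(-1;q)_nB_n(1,q)
&=\frac{(-q)_\infty}{(q)_\infty}\,J(\tfrac{M'}2,M')\qquad(e=1).\tag{IV}
\end{align}
\end{thm}

\begin{proof}
Let $(\alpha,\beta)$ be a Bailey pair with $\sum|\alpha_r|<\infty$. Put $x=q^N$ and $z=0$ in
\eqref{exp}, which then needs only $(aq)_\infty\ne0$. Multiply by $\alpha_r$, sum over $r$, and let
$N\to\infty$. Dominated convergence applies, because $\beta_j$, $\br{q^{N-j}}$ and $H_r(q^N)$ are
uniformly bounded, while $w_j\br{yq^{-j}}=O(R^j|q|^{j^2/2})$ for some $R$. Dividing by
$\br{a,y}$, we obtain
\[
\sum_{n\ge0}w_n\,(y;q^{-1})_n\,\beta_n
=\frac{(ayq)_\infty}{(aq)_\infty}\sum_{r\ge0}\frac{w_r\,(y;q^{-1})_r}{(ayq)_r}\,\alpha_r,
\]
where $(y;q^{-1})_n=\prod_{s=0}^{n-1}(1-yq^{-s})$.

Apply this to the SMPBP, which is a pair relative to $(a^e,q^e)$, taking in turn
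$(a,y)=(1,0)$, $(q^d,0)$, $(1,-q^{-e/2})$ and $(1,-1)$. Let $p=q^d$, $m=k-d+de$ and $m'=m-de/2$.
For $r\ge1$,
\[
u_r(1,p)=(-1)^rp^{\binom r2}(1+p^r),\qquad
u_r(p,p)=(-1)^rp^{\binom r2}\frac{1-p^{2r+1}}{1-p}.
\]
So the four sums on the right are the following sums over $r\in\mathbb Z$:
\[
\sum(-1)^rp^{\binom r2+mr^2},\quad
\sum\frac{(-1)^rp^{\binom r2+mr(r+1)}}{1-p},\quad
\sum(-1)^rp^{\binom r2+m'r^2},\quad
\sum(-1)^rp^{(m'+\frac12)r^2}.
\]
Since $M=d(2m+1)$ and $M'=d(2m'+1)$, they are evaluated by the triple product identity
$\sum_{r\in\mathbb Z}(-1)^rq^{M\binom r2+Ar}=J(A,M)$ \cite[(1.6.1)]{GR}.
\end{proof}

Now insert Theorem~\ref{main} into Theorem~\ref{ids} and, except for $(4,1,7)$, replace $n$ by
$n+j$. The double sums converge absolutely, since $F$ is bounded and the exponent of $q$ grows
quadratically. The table shows where each of Sills's identities S(4.2)--S(4.46) appears. A star means
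that $q$ is then replaced by $q^2$, and a dagger that $q^2$ is replaced by $q$.
\[
\begin{array}{c|cc|llll}
(d,e,k)&M&M'&\text{(I)}&\text{(II)}&\text{(III)}&\text{(IV)}\\\hline
(1,2,3)&9&7&4.6&4.5&4.2&\\
(1,2,4)&11&9&&4.14&4.7&\\
(1,3,1)&7&4&4.3&&4.4^*&\\
(1,3,3)&11&8&4.16&4.15&4.30^*&\\
(1,3,5)&15&12&4.27&4.26&4.37^*&\\
(1,4,1)&9&5&4.9&4.8&4.11^*&\\
(1,4,2)&11&7&4.17&&4.25^*&\\
(1,4,3)&13&9&4.22&&4.33^*&\\
(1,4,4)&15&11&4.29&4.28&4.18&\\
(1,6,3)&17&11&&&4.19&\\
(1,6,4)&19&13&&&4.23&\\
(2,1,5)&22&18&&&4.40^*&4.35\\
(2,2,2)&18&10&4.32&4.31&4.10&\\
(2,2,3)&22&14&4.13^\dagger&4.12^\dagger&4.24&\\
(2,2,4)&26&18&4.21^\dagger&4.20^\dagger&4.34&\\
(2,2,5)&30&22&4.39&4.38&4.36&\\
(3,2,7)&63&45&&4.44&&\\
(3,3,7)&81&54&&4.45&&\\
(4,1,7)&60&44&4.43&4.42&4.46^*&4.41
\end{array}
\]
In column (II) the prefactor is absorbed into the factorials. For $(3,3,7)$, for instance,
\[
\frac{1-q^3}{(q^3;q^3)_3}\cdot\frac{(q^4;q)_{3n-j}}{(q^{12};q^3)_{2n}(q^3;q)_{2j}}
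=\frac{(q)_{3n-j+3}}{(q^3;q^3)_{2n+3}(q)_{2j+2}},
\]
and the shift of $n$ gives S(4.45):
\[
\sum_{n,j\ge0}\frac{q^{3n^2+6nj+4j^2+9n+12j}(q^3;q^3)_j(q)_{3n+2j+3}}
{(q^3;q^3)_{2n+2j+3}(q^3;q^3)_n(q)_{2j+2}(q)_j}=\frac{J(3,81)}{(q^3;q^3)_\infty}.
\]

\begin{rem}
The six identities S(1.3)--S(1.8) featured in Sills's introduction are the entries 4.6, 4.24,
4.27, 4.39, 4.40 and 4.43. As he notes, S(4.13) is due to Warnaar \cite{War} and S(4.21) to
Andrews \cite{And}. In S(4.36) the denominator $(q;q)_n$ should be $(q^2;q^2)_n$; as printed,
the coefficients of $q^2$ on the two sides are $2$ and $1$. The symbol $(q^2,q^4)$ in S(1.8) and
S(4.41)--S(4.43) should be read as $(q^2;q^4)$.
\end{rem}

\section{Conclusion}
The six transformations used in \cite{Sil} can all be replaced by Lemma~\ref{key}, and no
limiting process is needed to specialize them. The proof also explains the shape of the list. The lemma has three
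parameters, so one application gives a product when $de\le3$ and $k=d+1$. A second
application gives a single sum for $B_n$, and hence a double sum identity.

Formula \eqref{comp} has twenty-five cases, of which Table~\ref{tab} uses nine, and
Theorem~\ref{ids} applies to the others as well. For example, $(d,e)=(D,E)=(3,1)$ evaluates
$B_n^{(9,1,13)}$ and leads to double sums with modulus $243$.

\end{document}
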